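\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\tilt}{\operatorname{\mathsf{tilt}}}
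\newcommand{\stilt}{\operatorname{\mathsf{s-tilt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau-tilt}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Recovering tilting modules]{Recovering tilting modules from the poset of support $\tau$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Kase asked whether the tilting modules of an algebra are determined by its poset of support $\tau$-tilting modules, and proved that they are for hereditary algebras. We prove this for all algebras with acyclic quiver and arbitrary relations, and more generally whenever $\Lambda e$ is free over $e\Lambda e$ for every primitive idempotent $e$. No finiteness assumption is needed. We determine exactly the quivers for which the statement holds with arbitrary relations, and we also prove it for cluster-tilted algebras. Finally, we show that among triangular algebras the poset determines the algebra itself if it is finite, but does not determine the two-term tilting complexes in general.
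\end{abstract}
\maketitle

\section{Introduction}

Tilting modules go back to Brenner and Butler \cite{BB}. By Happel's theorem \cite{H} they give rise to derived equivalences, and this is one reason to look for all tilting modules of a given algebra. They form a poset, whose Hasse quiver describes tilting mutation \cite{HU1}. Adachi, Iyama and Reiten \cite{AIR} embedded this poset in the poset of support $\tau$-tilting modules, in which every indecomposable summand can be mutated. One would like to recognize the smaller poset inside the larger one.

\begin{notation}
Algebras are basic and finite dimensional over an algebraically closed field $k$. They need not be connected. Modules are finitely generated right modules, and $D=\Hom_k(-,k)$.
\begin{enumerate}
\item We write $\Lambda=kQ/J$ with $J$ admissible, and compose paths from left to right. We call $\Lambda$ \emph{triangular} if $Q$ has no oriented cycle. Loops count as oriented cycles.
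\item For $i\in Q_0$ we put $P(i)=e_i\Lambda$ and $I(i)=D(\Lambda e_i)$, and $S(i)$ is the simple module at $i$. For $V\subset Q_0$ we put $\Lambda_V=\Lambda/(e_j\mid j\notin V)$.
\item The posets of isomorphism classes of basic tilting, support tilting and support $\tau$-tilting modules are $\tilt(\Lambda)\subset\stilt(\Lambda)\subset\sttilt(\Lambda)$.
\item A poset isomorphism $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ \emph{preserves tilting modules} if $\rho(\tilt(\Lambda))=\tilt(\Gamma)$.
\end{enumerate}
\end{notation}

\begin{question}[Kase \cite{K1}]\label{ques}
Does every poset isomorphism $\sttilt(\Lambda)\to\sttilt(\Gamma)$ preserve tilting modules?
\end{question}

The main theorem of \cite{K1} gives a positive answer when $\Lambda$ and $\Gamma$ are hereditary. Kase later showed that, for arbitrary algebras, a poset isomorphism preserves supports and hence $\tau$-tilting modules \cite{K2}. This settles the question when all $\tau$-tilting modules are tilting. However, an algebra without loops has this property only if it is hereditary \cite{YX}. To go further one has to detect faithful modules, and not only sincere ones.

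We consider the following condition on $\Lambda$.
\begin{itemize}
\item[(F)] For every vertex $i$, the right $e_i\Lambda e_i$-module $\Lambda e_i$ is free.
\end{itemize}
It holds whenever $e_i\Lambda e_i=k$ for all $i$, in particular for all triangular algebras. It is also preserved by tensoring with a local algebra. Our main result is as follows.

\begin{theorem}\label{main}
Let $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ be a poset isomorphism.
\begin{enumerate}[{\rm (1)}]
\item If $\Lambda$ and $\Gamma$ satisfy {\rm (F)}, for example if they are triangular, then $\rho$ restricts to a poset isomorphism
\[\tilt(\Lambda)\simeq\tilt(\Gamma).\]
\item If $e_i\Lambda e_i=k$ and $e_j\Gamma e_j=k$ for all vertices $i$ and $j$, then for all $T\leq T'$ in $\sttilt(\Lambda)$ we have
\[\ann T=\ann T'\iff \ann\rho(T)=\ann\rho(T').\]
\end{enumerate}
\end{theorem}

The proof gives an explicit order-theoretic description of $\tilt(\Lambda)$ (Corollary~\ref{criterion}). The next theorem shows that the range of Theorem~\ref{main} is sharp. In particular, it answers Question~\ref{ques} for every quiver.

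\begin{theorem}\label{sharp}
\begin{enumerate}[{\rm (1)}]
\item For a finite quiver $Q$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item For all admissible ideals $J$ and $J'$, every poset isomorphism from $\sttilt(kQ/J)$ to $\sttilt(kQ/J')$ preserves tilting modules.
\item For every admissible ideal $J$, the algebra $kQ/J$ satisfies {\rm (F)}.
\item There is no arrow $j\to i$ with $j\neq i$ such that $i$ lies on an oriented cycle.
\end{enumerate}
If $Q$ has no loops, these conditions hold if and only if $Q$ is acyclic.
\item Let $\Lambda$ be hereditary and $\Gamma$ arbitrary. A poset isomorphism $\sttilt(\Lambda)\to\sttilt(\Gamma)$ preserves tilting modules if and only if $\Gamma$ satisfies {\rm (F)}.
\item Let $\Lambda$ be triangular and $\Gamma$ arbitrary. A poset isomorphism $\sttilt(\Lambda)\to\sttilt(\Gamma)$ maps $\stilt(\Lambda)$ onto $\stilt(\Gamma)$ if and only if every $\Gamma_V$ satisfies {\rm (F)}.
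\item For every algebra $\Lambda$ there is an algebra $\Gamma$ with $\sttilt(\Gamma)\simeq\sttilt(\Lambda)$ and $\tilt(\Gamma)=\{\Gamma\}$.
\end{enumerate}
\end{theorem}

Thus, on the remaining quivers, a positive answer requires a condition on the relations. Condition (F) is one such condition. Here is another, which also includes the hereditary case.

\begin{theorem}\label{cluster}
If $\Lambda$ is cluster-tilted and $\Gamma$ is $2$-Calabi--Yau tilted, then every poset isomorphism $\sttilt(\Lambda)\to\sttilt(\Gamma)$ preserves tilting modules.
\end{theorem}

Theorems~\ref{main} and~\ref{cluster} cannot be merged: the answer to Question~\ref{ques} is negative on the union of the cluster-tilted algebras and the algebras satisfying (F) (Example~\ref{union}).

Finally, we ask whether the poset of a triangular algebra also determines the two-term tilting complexes. The answer depends on whether the poset is finite.

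\begin{theorem}\label{complexes}
\begin{enumerate}[{\rm (1)}]
\item If $\Lambda$ and $\Gamma$ are triangular and $\sttilt(\Lambda)$ is finite, then every poset isomorphism $\sttilt(\Lambda)\to\sttilt(\Gamma)$ is induced by an algebra isomorphism $\Lambda\to\Gamma$.
\item There are triangular algebras $\Lambda$ and $\Gamma$ with four simple modules such that $\sttilt(\Lambda)\simeq\sttilt(\Gamma)$, but no such isomorphism preserves the elements corresponding to two-term tilting complexes.
\end{enumerate}
\end{theorem}

Part (1) is a reconstruction theorem in the spirit of that of Happel and Unger for path algebras \cite{HU2}. The closest earlier results are the description of the algebras sharing their poset with a tree quiver algebra \cite{AK}, and the reconstruction of the quiver up to loops and multiple arrows \cite{K2}.

\section{Preliminaries}

\subsection{Tilting and support $\tau$-tilting modules}
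Let $|X|$ be the number of isomorphism classes of indecomposable summands of a module $X$. A module $T$ is \emph{tilting} if $\operatorname{pd}T\leq1$, $\Ext^1_\Lambda(T,T)=0$ and $|T|=|\Lambda|$. It is \emph{support tilting} if it is a tilting $\Lambda_V$-module for some $V$.

A pair $U=(X,P)$ with $P$ projective is \emph{$\tau$-rigid} if $\Hom_\Lambda(X,\tau X)=0$ and $\Hom_\Lambda(P,X)=0$. We put $|U|=|X|+|P|$. If $|U|=|\Lambda|$, then $U$ and $X$ are called \emph{support $\tau$-tilting}. A basic support $\tau$-tilting pair is determined by $X$, and we identify the two.

We write $\Fac X$ (resp.\ $\Sub X$) for the class of factor modules (resp.\ submodules) of finite direct sums of copies of $X$. The order on $\sttilt(\Lambda)$ is given by $T\leq T'\Leftrightarrow\Fac T\subset\Fac T'$. A \emph{torsion class} is a class of modules closed under factor modules and extensions, and $\tors(\Lambda)$ is the lattice of all torsion classes.

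\begin{theorem}[{\cite[1.1, 2.2, 2.7, 2.18, 2.34]{AIR}}]\label{air}
\begin{enumerate}[{\rm (1)}]
\item The map $T\mapsto\Fac T$ is a bijection from $\sttilt(\Lambda)$ to the set of functorially finite torsion classes.
\item For a torsion pair $(\cT,\cF)$, the class $\cT$ is functorially finite if and only if $\cT=\Fac X$ for some $X$, if and only if $\cF=\Sub Y$ for some $Y$.
\item A module $T\in\sttilt(\Lambda)$ is tilting if and only if it is faithful, that is, $D\Lambda\in\Fac T$.
\item A basic $\tau$-rigid pair $U$ with $|U|=|\Lambda|-1$ is a summand of exactly two basic support $\tau$-tilting pairs. These are called mutations of each other, and the mutations are the edges of the Hasse quiver of $\sttilt(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.1 and 1.4]{DIJ}}]\label{dij}
\begin{enumerate}[{\rm (1)}]
\item Let $T\in\sttilt(\Lambda)$ and $\cU\in\tors(\Lambda)$. If $\Fac T\subsetneq\cU$, then $\Fac T\subsetneq\Fac T'\subset\cU$ for some mutation $T'$ of $T$. The same holds with all inclusions reversed.
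\item The poset $\sttilt(\Lambda)$ is finite if and only if there are only finitely many isomorphism classes of bricks, that is, of modules $X$ with $\End_\Lambda(X)=k$.
\end{enumerate}
\end{theorem}

\subsection{Reduction theorems}
For a basic $\tau$-rigid pair $U$, let $\sttilt_U(\Lambda)$ be the set of elements of $\sttilt(\Lambda)$ having $U$ as a summand. Jasso states the next result for $\tau$-rigid modules. For a pair $(X,e\Lambda)$ one applies it to $\Lambda/(e)$.

\begin{theorem}[\cite{J}]\label{jasso}
There is an interval $\mathbb{I}_U$ in $\tors(\Lambda)$ such that $T\in\sttilt_U(\Lambda)$ if and only if $\Fac T\in\mathbb{I}_U$. Moreover, there are an algebra $C$ with $|C|=|\Lambda|-|U|$ and a poset isomorphism $\mathbb{I}_U\simeq\tors(C)$ which restricts to $\sttilt_U(\Lambda)\simeq\sttilt(C)$.
\end{theorem}

For any ideal $\mathfrak a$ and any module $X$ we have
\begin{equation}\label{restrict}
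\Fac X\cap\mod(\Lambda/\mathfrak a)=\Fac(X/X\mathfrak a).
\end{equation}

\begin{theorem}[{\cite[Section 4]{EJR}}]\label{ejr}
Let $z\in\rad\Lambda$ be central. Then $\Fac T\mapsto\Fac(T/Tz)$ defines a poset isomorphism $\sttilt(\Lambda)\simeq\sttilt(\Lambda/(z))$.
\end{theorem}

\subsection{Supports}\label{supports}
We recall how the poset determines supports, a fact due to Kase \cite{K2}. The smallest torsion class containing the $S(i)$ with $i\in V$ is $\mod\Lambda_V=\Fac\Lambda_V$. Every non-zero torsion class contains a simple module. Hence the atoms of $\sttilt(\Lambda)$ are the modules $A_i:=\Lambda_{\{i\}}$, and
\[\Lambda_V=\bigvee_{i\in V}A_i,\qquad [0,\Lambda_V]=\sttilt(\Lambda_V).\]
We put
\[M_i:=\bigvee_{j\neq i}A_j=\Lambda/(e_i).\]
Thus $T\leq M_i$ if and only if $Te_i=0$. By (\ref{restrict}) and Theorem~\ref{air}, the meet $T\wedge M_i$ exists for every $T\in\sttilt(\Lambda)$, and
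\[\Fac(T\wedge M_i)=\{X\in\Fac T\mid Xe_i=0\}.\]
The torsion class $\Fac P(i)$ consists of the modules having no factor module $S(j)$ with $j\neq i$. Let $L_i\in\sttilt(\Lambda)$ correspond to it. Then $L_i$ is the largest element which lies above no $A_j$ with $j\neq i$, and $e_i\Lambda e_j\neq0$ if and only if $L_i\not\leq M_j$.

A poset isomorphism $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ gives a bijection between the atoms. We always use it to identify the vertices of $\Lambda$ and $\Gamma$. Then $\rho(\Lambda_V)=\Gamma_V$, and $\rho$ sends $A_i$, $M_i$ and $L_i$ to the elements of the same name.

\section{Proof of Theorem \ref{main}}

Let $\Lambda$ be an arbitrary algebra and $i$ a vertex. We put $R_i=e_i\Lambda e_i$, $\mathfrak r_i=\rad R_i$ and
\[B(i):=D(\Lambda e_i/\Lambda e_i\mathfrak r_i)\subset I(i).\]
Since $\Hom_\Lambda(X,B(i))\simeq D(Xe_i/Xe_i\mathfrak r_i)$, Nakayama's lemma gives
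\begin{equation}\label{homB}
\Hom_\Lambda(X,B(i))\neq0\iff Xe_i\neq0.
\end{equation}
The socle of $B(i)$ is $S(i)$, and $\dim B(i)e_i=1$. Therefore, if $K$ is a non-zero submodule of $B(i)$, then $Ke_i\neq 0$, whereas $e_i$ annihilates every proper factor module of $K$. In particular, every non-zero endomorphism of $K$ is bijective.

We denote by $t_XY$ the sum of the images of all homomorphisms $X\to Y$. It is the largest submodule of $Y$ which lies in $\Fac X$.

\subsection{A neighbour of $T\wedge M_i$}

\begin{lemma}\label{neighbour}
Let $T\in\sttilt(\Lambda)$ with $T\not\leq M_i$, and put $K=t_TB(i)$.
\begin{enumerate}[{\rm (1)}]
\item The set $\{U\in\sttilt(\Lambda)\mid T\wedge M_i<U\leq T\}$ has a minimum element $N_i(T)$, and $\Fac N_i(T)$ is the smallest torsion class containing $T\wedge M_i$ and $K$.
\item Every $X\in\Fac N_i(T)$ with $Xe_i\neq0$ has $K$ as a factor module.
\end{enumerate}
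\end{lemma}

\begin{proof}
Put $\cM=\Fac(T\wedge M_i)$, and let $\cN$ be the smallest torsion class containing $\cM$ and $K$. By (\ref{homB}), every $X\in\Fac T$ with $Xe_i\neq0$ has a non-zero map to $B(i)$, and hence to $K$. In particular $K\neq0$, so $\cM\subsetneq\cN\subset\Fac T$.

(1) Let $\cU$ be any torsion class with $\cM\subsetneq\cU\subset\Fac T$. Take $X\in\cU$ with $Xe_i\neq0$ and a non-zero map $f:X\to K$. The module $K/\im f$ lies in $\Fac T$ and is annihilated by $e_i$, so it lies in $\cM$. Since $\im f\in\cU$, we get $K\in\cU$. Thus $\cN\subset\cU$.

By Theorem~\ref{dij}(1), there is a functorially finite torsion class $\cU$ with $\cM\subsetneq\cU\subset\cN$. It must be equal to $\cN$, and this proves (1).

(2) Let $\mathcal V$ be the class of modules $X$ such that every non-zero map $X\to K$ is surjective. It is closed under factor modules. It is also closed under extensions: given $X'\subset X$, a non-zero map $X\to K$ either is non-zero on $X'$ or factors through $X/X'$. The class $\mathcal V$ contains $\cM$ by (\ref{homB}), and it contains $K$. Hence $\cN\subset\mathcal V$. Every $X\in\cN$ with $Xe_i\neq0$ has a non-zero map to $K$, and this map is surjective.
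\end{proof}

We put $N_i:=N_i(\Lambda)$. This is the smallest element strictly above $M_i$, and $\Fac N_i$ is the smallest torsion class containing $M_i$ and $B(i)$.

The module $K$ is the brick label of the arrow $N_i(T)\to T\wedge M_i$ in the sense of \cite{BCZ,DIRRT}. In the lattice $\tors(\Lambda)$, a criterion like the next one is a familiar feature of brick labels. The point here is that it can be tested inside $\sttilt(\Lambda)$, which is in general not a lattice.

\begin{proposition}\label{key}
Let $T\leq T'$ in $\sttilt(\Lambda)$ with $T'\not\leq M_i$. Then $t_TB(i)=t_{T'}B(i)$ if and only if there is $U\in\sttilt(\Lambda)$ such that
\[U\leq T,\qquad U\leq N_i(T'),\qquad U\not\leq M_i.\]
\end{proposition}

\begin{proof}
Put $K=t_{T'}B(i)$. Since $t_TB(i)\subset K$, the equality holds if and only if $K\in\Fac T$.

If $U$ exists, then $K$ is a factor module of $U$ by Lemma~\ref{neighbour}(2). Hence $K\in\Fac T$.

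Conversely, assume that $K\in\Fac T$. The torsion class $\cU=\Fac T\cap\Fac N_i(T')$ contains $K$. It also contains $\Fac(T\wedge M_i)$, because $T\wedge M_i\leq T'\wedge M_i$. This inclusion is strict, as $Ke_i\neq0$. By Theorem~\ref{dij}(1), there is $U\in\sttilt(\Lambda)$ with
\[\Fac(T\wedge M_i)\subsetneq\Fac U\subset\cU.\]
Then $U\leq T$ and $U\leq N_i(T')$. Since $U>T\wedge M_i$, we have $U\not\leq M_i$.
\end{proof}

\subsection{Determining the modules which generate $I(i)$}

\begin{lemma}\label{free}
For a vertex $i$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\Lambda e_i$ is a free right $R_i$-module.
\item A torsion class contains $I(i)$ if and only if it contains $B(i)$.
\item $I(i)\in\Fac N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Apply the exact functor $D(\Lambda e_i\otimes_{R_i}-)$ to a composition series of the left $R_i$-module $R_i$. We obtain a filtration of $I(i)$ all of whose factors are isomorphic to $B(i)$. In particular $B(i)$ is a factor module of $I(i)$, and (b) follows.

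(b)$\Rightarrow$(c). This holds since $B(i)\in\Fac N_i$.

(c)$\Rightarrow$(a). The class consisting of $B(i)$ and the modules annihilated by $e_i$ is closed under factor modules. So the modules filtered by this class form a torsion class, which is $\Fac N_i$. Put $b=\dim B(i)$. Since $\dim B(i)e_i=1$, every $X\in\Fac N_i$ satisfies $\dim X\geq b\dim Xe_i$. For $X=I(i)$ this reads
\[\dim\Lambda e_i\geq b\dim R_i.\]
By Nakayama's lemma there is a surjection $R_i^{\,b}\to\Lambda e_i$ of right $R_i$-modules. The inequality shows that it is bijective.
\end{proof}

\begin{corollary}\label{criterion}
Assume that $\Lambda$ satisfies {\rm (F)}. Then $T\in\sttilt(\Lambda)$ is tilting if and only if, for every vertex $i$, some common lower bound of $T$ and $N_i$ does not lie below $M_i$.
\end{corollary}

\begin{proof}
By Theorem~\ref{air}(3) and Lemma~\ref{free}, $T$ is tilting if and only if $B(i)\in\Fac T$ for all $i$. Apply Proposition~\ref{key} with $T'=\Lambda$.
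\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $M_i$ and $N_i(T')$ are defined in terms of the order alone. So (1) follows from Corollary~\ref{criterion}.

For any module $X$, the homomorphisms $X\to I(i)$ are the maps $x\mapsto(a\mapsto\varphi(xa))$ with $\varphi\in D(Xe_i)$. Hence
\begin{equation}\label{trace}
t_XI(i)=D\bigl(\Lambda e_i/(\ann X)e_i\bigr)\subset I(i).
\end{equation}
Under the hypothesis of (2) we have $B(i)=I(i)$. Let $T\leq T'$. If $T'\leq M_i$, then $t_TB(i)=0=t_{T'}B(i)$. Therefore $\ann T=\ann T'$ if and only if $t_TB(i)=t_{T'}B(i)$ for all $i$ with $T'\not\leq M_i$. By Proposition~\ref{key}, this condition depends only on the order.
\end{proof}

\begin{example}
Let $\Lambda$ be given by $1\to2\to3$ with radical square zero. Then $M_3=P(1)\oplus S(2)$ and $N_3=P(1)\oplus P(2)\oplus S(2)$. The sincere module $T=P(1)\oplus S(1)\oplus P(3)$ is support $\tau$-tilting. We have $T\wedge N_3=P(1)\oplus S(1)\leq M_3$, so the poset detects that $T$ is not tilting.
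\end{example}

\section{Proof of Theorem \ref{sharp}}

\subsection{Quivers}
We prove (1). Assume (c), and let $\Lambda=kQ/J$. If $i$ lies on no oriented cycle, then $R_i=k$. Otherwise all arrows ending at $i$ are loops, so $\Lambda e_i=R_i$. Thus (b) holds. By Theorem~\ref{main}, (b) implies (a).

Now assume that (c) fails. Take an arrow $\alpha:j\to i$ with $j\neq i$ and a path $z$ from $i$ to $i$ of length $\ell\geq2$, going twice around a loop if necessary. Let $J$ be generated by all paths of length $\ell+1$ and all paths of length $\ell$ which start at $i$, except $z$. Put
\[\Gamma=kQ/J,\qquad \Lambda=\Gamma/(z).\]
Both are factor algebras of $kQ$ by admissible ideals. In $\Gamma$, the element $z\in e_i\Gamma e_i$ is non-zero and is annihilated by all arrows on both sides. Hence it is central.

Let $T\in\sttilt(\Gamma)$ correspond to the torsion class $\Fac((1-e_i)\Gamma)$. The isomorphism of Theorem~\ref{ejr} sends $T$ to the module $\overline T$ with $\Fac\overline T=\Fac((1-e_i)\Lambda)$. Since $(1-e_i)\Gamma z=0$, the module $T$ is not faithful.

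On the other hand, $e_i\Lambda$ has as a basis the paths $p$ of length less than $\ell$ starting at $i$. Each $\alpha p$ has length at most $\ell$ and starts at $j\neq i$, so it is non-zero in $\Lambda$. Since $\Lambda$ is monomial, left multiplication by $\alpha$ embeds $e_i\Lambda$ in $e_j\Lambda$. Hence $(1-e_i)\Lambda$ is faithful. Thus $\overline T$ is tilting and $T$ is not, so (a) fails.\qed

\subsection{Comparison with an arbitrary algebra}
We prove (2), (3) and (4). In (2) and (3), let $\rho$ be the given isomorphism.

(2) The condition is sufficient by Theorem~\ref{main}. Conversely, assume that $\rho$ preserves tilting modules. The $\Lambda$-module $N_i$ is sincere, and so it is tilting because $\Lambda$ is hereditary. Hence the $\Gamma$-module $N_i$ is tilting, and it generates $I(i)$. By Lemma~\ref{free}, $\Gamma$ satisfies (F).

(3) The map $\rho$ restricts to $\sttilt(\Lambda_V)\simeq\sttilt(\Gamma_V)$, and $\Lambda_V$ is triangular. So the condition is sufficient by Theorem~\ref{main}. Conversely, assume that $\rho(\stilt(\Lambda))=\stilt(\Gamma)$. As $\rho$ preserves supports, $\rho(\tilt(\Lambda_V))=\tilt(\Gamma_V)$ for all $V$. The assumption passes to each pair $\Lambda_V,\Gamma_V$, so it is enough to prove (F) for $\Gamma$.

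Fix $i$ and put $W=\{j\mid L_j\not\leq M_i\}$. For both algebras, $W$ is the support of $I(i)$. Hence $\Gamma_We_i=\Gamma e_i$ and $e_i\Gamma_We_i=e_i\Gamma e_i$. Since $\Lambda$ is triangular, $e_i\Lambda e_j=0$ for all $j\in W\setminus\{i\}$. Thus $e_i$ annihilates all indecomposable injective $\Lambda_W$-modules other than $I(i)=B(i)$. It follows that the element $N_i$ of $\sttilt(\Lambda_W)$ generates $D\Lambda_W$, so it is a tilting $\Lambda_W$-module. Then the element $N_i$ of $\sttilt(\Gamma_W)$ is a tilting $\Gamma_W$-module. By Lemma~\ref{free} for $\Gamma_W$, the module $\Gamma e_i$ is free over $e_i\Gamma e_i$.

(4) Let $\Gamma=\Lambda\ltimes(\Lambda/\rad\Lambda)$ be the trivial extension, and put $z=(0,1)$. Then $z\in\rad\Gamma$ is central and $\Gamma/(z)=\Lambda$, so the posets are isomorphic by Theorem~\ref{ejr}. We have $(\rad\Gamma)z=0$ and $e_iz\neq0$ for all $i$. Hence no non-zero projective $\Gamma$-module embeds in the radical of a projective module. So every $\Gamma$-module of projective dimension at most one is projective.\qed

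\section{Proof of Theorem \ref{cluster}}

\subsection{Determining $\tau$-rigid pairs}
Let $\Delta(\Lambda)$ be the simplicial complex whose vertices are the indecomposable $\tau$-rigid pairs and whose faces are the basic $\tau$-rigid pairs. Its facets are the elements of $\sttilt(\Lambda)$. Kase proved the following lemma under the assumption that $\sttilt(\Lambda)$ is a lattice \cite{K2}. We follow his approach, but compute the required joins in $\tors(\Lambda)$.

\begin{lemma}\label{simplicial}
For arbitrary algebras, every poset isomorphism $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ is induced by an isomorphism $\widetilde\rho:\Delta(\Lambda)\to\Delta(\Gamma)$. It sends $(P(i),0)$ to $(P(i),0)$ and $(0,P(i))$ to $(0,P(i))$.
\end{lemma}

\begin{proof}
Let $T\in\sttilt(\Lambda)$, and let $\cS$ be a set of elements covering $T$. Let $U$ be the largest common summand of the pairs in $\{T\}\cup\cS$. By Theorem~\ref{air}(4), $|U|=|\Lambda|-\#\cS$, and the mutations of $T$ lying in $\sttilt_U(\Lambda)$ are exactly the elements of $\cS$. None of them is smaller than $T$. By Theorem~\ref{dij}(1), $T$ is the minimum of the interval $\sttilt_U(\Lambda)\simeq\sttilt(C)$ of Theorem~\ref{jasso}, and so $\cS$ is its set of atoms.

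The only torsion class of $C$ containing all simple modules is $\mod C$. Hence the join of $\{T\}\cup\cS$ in $\tors(\Lambda)$, which lies in $\mathbb I_U$, is the maximum of $\mathbb I_U$. In particular this join exists in $\sttilt(\Lambda)$, and
\[\sttilt_U(\Lambda)=\Bigl[T,\ \bigvee(\{T\}\cup\cS)\Bigr].\]

Every basic $\tau$-rigid pair $U$ arises in this way: take for $T$ the minimum of $\sttilt_U(\Lambda)$, and for $\cS$ its $|\Lambda|-|U|$ atoms. So the family of subsets $\sttilt_U(\Lambda)$ is determined by the order. We also see that $U$ is the largest common summand of the elements of $\sttilt_U(\Lambda)$. Thus $U$ is a summand of $U'$ if and only if $\sttilt_{U'}(\Lambda)\subset\sttilt_U(\Lambda)$. Therefore $\rho$ induces an isomorphism between the face posets of the two complexes.

The last assertion follows from the equalities $\sttilt_{(P(i),0)}(\Lambda)=[L_i,\Lambda]$ and $\sttilt_{(0,P(i))}(\Lambda)=[0,M_i]$.
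\end{proof}

\begin{lemma}\label{rigid}
Assume that the Hasse quiver of $\sttilt(\Lambda)$ is connected. Then two isomorphisms $\Delta(\Lambda)\to\Delta(\Gamma)$ which agree on all $(P(i),0)$ are equal.
\end{lemma}

\begin{proof}
They agree on the vertices of the facet $(\Lambda,0)$. By Theorem~\ref{air}(4), if they agree on the vertices of a facet, then they agree on the vertices of each of its mutations.
\end{proof}

\subsection{Cluster-tilted case}
An algebra $\Lambda$ is \emph{$2$-Calabi--Yau tilted} if $\Lambda=\End_{\cC}(E)$ for a basic cluster-tilting object $E=\bigoplus_i E_i$ in a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category $\cC$. It is \emph{cluster-tilted} if $\cC$ can be taken to be the cluster category of a hereditary algebra.

\begin{proof}[Proof of Theorem \ref{cluster}]
By \cite[Theorem 4.1]{AIR}, the complex of basic rigid objects of $\cC$ is isomorphic to $\Delta(\Lambda)$. The isomorphism sends $E_i[1]$ to $(0,P(i))$, and any other indecomposable rigid object $X$ to $(\Hom_{\cC}(E,X),0)$. We have $\Hom_{\cC}(E,E_i[2])\simeq D\Hom_{\cC}(E_i,E)=I(i)$. So the shift functor gives an automorphism $\sigma_\Lambda$ of $\Delta(\Lambda)$ with
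\[(P(i),0)\longmapsto(0,P(i))\longmapsto(I(i),0).\]
For hereditary algebras this is the operator $\mathsf T$ used in \cite{K1}. In particular $D\Lambda\in\sttilt(\Lambda)$, and $\tilt(\Lambda)=[D\Lambda,\Lambda]$ by Theorem~\ref{air}(3). The same applies to $\Gamma$.

By Lemma~\ref{simplicial}, $\widetilde\rho\sigma_\Lambda$ and $\sigma_\Gamma\widetilde\rho$ agree on every $(P(i),0)$. The mutation graph of cluster-tilting objects in a cluster category is connected \cite[Proposition 3.5]{BMRRT}. Hence $\widetilde\rho\sigma_\Lambda=\sigma_\Gamma\widetilde\rho$ by Lemma~\ref{rigid}. Evaluating at $(0,P(i))$, we get $\widetilde\rho(I(i),0)=(I(i),0)$. Thus $\rho(D\Lambda)=D\Gamma$, and the theorem follows.
\end{proof}

The proof works for any $2$-Calabi--Yau tilted algebra $\Lambda$ for which $0$ can be reached from $\Lambda$ by finitely many mutations. We do not know whether this last condition can be dropped.

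\begin{example}\label{union}
Let $Q$ have arrows $x,y:1\to2$, $\beta:2\to3$ and $\alpha:3\to1$. The algebra $\Lambda=kQ/(y\beta,\beta\alpha,\alpha y)$ is cluster-tilted of type $\widetilde A_2$. Its only non-zero oriented cycle is $z=\alpha x\beta$, which is central. Hence $\Gamma=\Lambda/(z)$ satisfies (F), and Theorem~\ref{ejr} gives $\sttilt(\Lambda)\simeq\sttilt(\Gamma)$. Both $(D\Lambda)\beta$ and $(D\Lambda)z$ are equal to the socle of $I(3)$. So $\beta$ annihilates $D\Lambda/(D\Lambda)z$, and the tilting module $D\Lambda$ is sent to a module which is not tilting.
\end{example}

\section{Proof of Theorem \ref{complexes}}

\subsection{Finite case}
By Theorem~\ref{dij}(2), finiteness of $\sttilt(\Lambda)$ passes to factor algebras and to the algebras $e\Lambda e$ with $e$ idempotent, since their module categories embed fully faithfully in $\mod\Lambda$. It fails for path algebras of acyclic quivers of type $\widetilde A$, including the Kronecker algebra.

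The next lemma is an analogue of the multiplicative basis theorem for representation-finite algebras \cite{BGRS}. We use the same idea of trivializing a cocycle of structure constants.

\begin{lemma}\label{basis}
Let $\Lambda$ be triangular with $\sttilt(\Lambda)$ finite. Then every non-zero space $e_a\Lambda e_b$ is one-dimensional. One can choose basis vectors $x_{ab}$ of these spaces so that $x_{aa}=e_a$ and every product $x_{ab}x_{bc}$ is $0$ or $x_{ac}$.
\end{lemma}

\begin{proof}
If $\dim e_a\Lambda e_b\geq2$, then the Kronecker algebra is a factor algebra of $(e_a+e_b)\Lambda(e_a+e_b)$. This is impossible.

For the second assertion we use induction on $|\Lambda|$. Let $a$ be a source, and choose the required basis of $\Lambda'=(1-e_a)\Lambda(1-e_a)$. Put $V=\{b\neq a\mid e_a\Lambda e_b\neq0\}$, and take $0\neq y_b\in e_a\Lambda e_b$ for $b\in V$. For $b,c\in V$ we write $b\preceq c$ if $y_b\Lambda e_c\neq0$. In this case
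\[y_bx_{bc}=\lambda_{bc}y_c\quad\text{for some }\lambda_{bc}\in k^\times.\]
If $b\preceq c\preceq d$, then $y_bx_{bc}x_{cd}\neq0$. Hence $x_{bc}x_{cd}=x_{bd}$, $b\preceq d$ and $\lambda_{bd}=\lambda_{bc}\lambda_{cd}$. Conversely, if $b\preceq d$ and $x_{bc}x_{cd}=x_{bd}$, then $c\in V$ and $b\preceq c\preceq d$. It follows that $(V,\preceq)$ is a poset, and that its incidence algebra is the factor algebra of $\Lambda'$ by the span of those $x_{bc}$ for which $b\preceq c$ does not hold.

Let $G$ be the graph on $V$ which joins distinct comparable elements. A cycle of length at least $4$ in $G$ without a chord contains no chain of three elements. Its vertices would therefore give an idempotent subalgebra of the incidence algebra which is a path algebra of type $\widetilde A$. So every such cycle has a chord.

Put $\lambda_{cb}=\lambda_{bc}^{-1}$ for $b\preceq c$. The product of the $\lambda$'s around a triangle of $G$ is $1$, because a triangle is a chain. Cutting along chords, we see that the product around every cycle is $1$. Thus there are $\mu_b\in k^\times$ with $\mu_b\lambda_{bc}=\mu_c$ whenever $b\preceq c$. The elements $x_{aa}=e_a$ and $x_{ab}=\mu_by_b$ complete the basis.
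\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}(1)]
Let $\rho$ be the given isomorphism. By Lemma~\ref{basis}, the algebra $\Lambda$ together with its idempotents $e_a$ is determined by the set of triples $(a,b,c)$ with $e_a\Lambda e_b\Lambda e_c\neq0$. The same holds for $\Gamma$. We show that the order determines this set.

Put $K=t_{L_a}I(c)=t_{P(a)}I(c)$. By (\ref{trace}), $e_a\Lambda e_b\Lambda e_c=0$ if and only if $Ke_b=0$. If $L_a\leq M_c$, then $K=0$. Assume that $L_a\not\leq M_c$. We have $Ke_b=0$ if and only if $K\in\Fac(L_a\wedge M_b)$, that is,
\[t_{L_a\wedge M_b}I(c)=t_{L_a}I(c).\]
Since $I(c)=B(c)$, Proposition~\ref{key} expresses this equality in terms of the order.

Hence there is an algebra isomorphism $\Lambda\to\Gamma$ sending $e_a$ to $e_a$ for all $a$. It induces a poset isomorphism $\rho'$ which agrees with $\rho$ on the atoms. A finite poset with a maximum has a connected Hasse quiver. So $\rho=\rho'$ by Lemmas~\ref{simplicial} and~\ref{rigid}.
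\end{proof}

\subsection{Infinite case}
Let $Q$ be the quiver
\[0\xrightarrow{\ \alpha\ }1\overset{x}{\underset{y}{\rightrightarrows}}2\xrightarrow{\ \gamma\ }3,\]
and put
\[\Lambda=kQ/(\alpha x,\ y\gamma),\qquad\Gamma=kQ/(\alpha x,\ x\gamma,\ \alpha y\gamma).\]
Let $\Omega$ be either of these algebras. We put $V=\{0,1,2\}$ and $W=\{1,2,3\}$, and we let $H=\Omega_{\{1,2\}}$ be the Kronecker algebra.

We need two facts from the well-known description of $\sttilt(H)$ (see \cite[Section 2]{K1}). If $(\cT_0,\cF_0)$ is a torsion pair in $\mod H$ with $\cT_0$ functorially finite, then $\cT_0$ or $\cF_0$ has only finitely many indecomposables. Also, the indecomposable summands of support tilting $H$-modules are preprojective or preinjective, so they are determined by their dimension vectors.

\begin{lemma}\label{glue}
The map $\cT\mapsto(\cT\cap\mod\Omega_V,\ \cT\cap\mod\Omega_W)$ is an isomorphism from the poset of functorially finite torsion classes of $\Omega$ to the poset of pairs $(\cT_1,\cT_2)\in\tors(\Omega_V)\times\tors(\Omega_W)$ such that $\cT_1\cap\mod H$ and $\cT_2\cap\mod H$ are equal and functorially finite.
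\end{lemma}

\begin{proof}
The algebra $\Omega$ is a string algebra, so its indecomposable modules are the string modules and the band modules \cite{BR}. The only band is $yx^{-1}$, and its modules are $H$-modules. Up to inversion, a string which is not a string of $H$ has the form $\alpha u$, $u\gamma$ or $\alpha u\gamma$, where $u$ is a possibly trivial string of $H$.

In a string $\alpha u\gamma$, the string $u$ goes from $1$ to $2$ and begins with $y$. Thus $u=y(x^{-1}y)^m$, and the relations force $\Omega=\Gamma$ and $m\geq1$. The first letter $y$ gives a proper submodule, and the last letter $y$ gives a factor module isomorphic to it. So this string module is not a brick. Hence every brick lies in $\mod\Omega_V$ or in $\mod\Omega_W$.

A module with a non-zero non-invertible endomorphism is an extension of two of its proper factor modules. By induction on the dimension, every torsion class is generated by its bricks. Therefore our map is an order embedding on all of $\tors(\Omega)$.

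Next, let $\cT_1\in\tors(\Omega_V)$ and $\cT_2\in\tors(\Omega_W)$ have the same intersection with $\mod H$. Let $\cF_1\subset\mod\Omega_V$ and $\cF_2\subset\mod\Omega_W$ be their torsion-free classes. The image of a map from a module in $\cT_1$ to a module in $\cF_2$ is an $H$-module in $\cT_1\cap\cF_2$. It lies in $\cT_2\cap\cF_2$, so it is zero. Likewise $\Hom(\cT_2,\cF_1)=0$. Hence the torsion class $\{X\mid\Hom(X,\cF_1)=0=\Hom(X,\cF_2)\}$ is mapped to $(\cT_1,\cT_2)$.

Let $(\cT,\cF)$ be a torsion pair in $\mod\Omega$. Its intersection with $\mod H$ is a torsion pair $(\cT_0,\cF_0)$. It remains to show that $\cT$ is functorially finite if and only if $\cT_0$ is. One direction follows from (\ref{restrict}).

For the other, let $X$ be a string module of dimension greater than $4$, given by a string $\alpha u$, $u\gamma$ or $\alpha u\gamma$. Delete the first three vertices of the string if $\alpha$ occurs, and the last vertex if $\gamma$ occurs. What remains is a factor module of $X$. Alternatively, delete the first vertex if $\alpha$ occurs, and the last three if $\gamma$ occurs. What remains is a submodule of $X$. Both are indecomposable $H$-modules of dimension at least $\dim X-4$.

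There are finitely many strings of each length. Thus, if $\cT_0$ (resp.\ $\cF_0$) has only finitely many indecomposables, then so has $\cT$ (resp.\ $\cF$). If $\cT_0$ is functorially finite, one of these two cases occurs, and $\cT$ is functorially finite by Theorem~\ref{air}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}(2)]
We have $\Lambda_V=\Gamma_V$, and exchanging $x$ and $y$ gives an isomorphism $\Lambda_W\to\Gamma_W$. The induced automorphism of $H$ preserves dimension vectors, so it fixes every functorially finite torsion class of $H$. By Lemma~\ref{glue}, we obtain $\sttilt(\Lambda)\simeq\sttilt(\Gamma)$.

Consider the $\Omega$-module
\[T=P(0)\oplus S(0)\oplus S(2),\]
whose support is $V$. Over $\Omega_V$, the modules $P(0)$ and $S(2)$ are projective, and the minimal projective presentation of $S(0)$ is given by $\alpha$. Since $\alpha:Te_0\to Te_1$ is surjective, $T$ is $\tau$-rigid over $\Omega_V$ by \cite[Proposition 2.4]{AIR}. As $|T|=3$, it belongs to $\sttilt(\Omega_V)\subset\sttilt(\Omega)$. Since $S(0)\in\Fac P(0)$, we have $T=L_0\vee A_2$.

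Let $\rho:\sttilt(\Lambda)\to\sttilt(\Gamma)$ be any poset isomorphism. For both algebras, $e_a\Omega e_b\neq0$ if and only if $a\leq b$ and $(a,b)\neq(0,3)$. Only the identity permutation preserves this relation. By Subsection~\ref{supports}, $\rho$ fixes the labels of the vertices, and so $\rho(T)=T$.

The two-term silting complex corresponding to the pair $(T,P(3))$ under \cite[Theorem 3.2]{AIR} is
\[X=P(0)\oplus\bigl(P(1)\xrightarrow{\alpha}P(0)\bigr)\oplus\bigl(P(3)\xrightarrow{\gamma}P(2)\bigr)\oplus P(3)[1].\]
It is a tilting complex if and only if $\Hom(X,X[-1])\simeq\Hom_\Omega(T,H^{-1}X)$ vanishes.

Over $\Lambda$, the kernel of $\alpha:P(1)\to P(0)$ has basis $x,x\gamma$, so $H^{-1}X\simeq P(2)\oplus P(3)$. The socle of this module is $S(3)^2$, and $Te_3=0$. Hence $X$ is a tilting complex. Over $\Gamma$, the kernel has basis $x,y\gamma$, so $H^{-1}X\simeq S(2)\oplus S(3)^2$. Since $S(2)$ is a summand of $T$, the complex $X$ is not tilting.
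\end{proof}

The same computation shows that $S(0)$ has projective dimension $2$ over $\Lambda$ and $3$ over $\Gamma$. By Theorem~\ref{main} and Lemma~\ref{simplicial}, the poset of a triangular algebra determines which $\tau$-rigid modules have projective dimension at most one, since these are the summands of tilting modules. The example shows that it does not determine which have projective dimension at most two.

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AK]{AK} T. Aihara and R. Kase, \emph{Algebras sharing the same support $\tau$-tilting poset with tree quiver algebras}, arXiv:1609.01880.

\bibitem[BCZ]{BCZ} E. Barnard, A. Carroll and S. Zhu, \emph{Minimal inclusions of torsion classes}, arXiv:1710.08837.

\bibitem[BGRS]{BGRS} R. Bautista, P. Gabriel, A. V. Roiter and L. Salmer\'on, \emph{Representation-finite algebras and multiplicative bases}, Invent. Math. \textbf{81} (1985), 217--285.

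\bibitem[BB]{BB} S. Brenner and M. C. R. Butler, \emph{Generalizations of the Bernstein--Gelfand--Ponomarev reflection functors}, in: Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 103--169.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, \emph{Lattice theory of torsion classes: Beyond $\tau$-tilting theory}, arXiv:1711.01785.

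\bibitem[EJR]{EJR} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018), 1377--1413.

\bibitem[H]{H} D. Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge Univ. Press, 1988.

\bibitem[HU1]{HU1} D. Happel and L. Unger, \emph{On a partial order of tilting modules}, Algebr. Represent. Theory \textbf{8} (2005), 147--156.

\bibitem[HU2]{HU2} D. Happel and L. Unger, \emph{Reconstruction of path algebras from their posets of tilting modules}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3633--3660.

\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem[K1]{K1} R. Kase, \emph{Taking tilting modules from the poset of support tilting modules}, arXiv:1406.4416.

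\bibitem[K2]{K2} R. Kase, \emph{From support $\tau$-tilting posets to algebras}, arXiv:1709.05049.

\bibitem[YX]{YX} Y. Yang and J. Xu, \emph{A new characterization of hereditary algebras}, arXiv:1506.03103.

\end{thebibliography}
\end{document}
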